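# The Holographic Swampland at Finite Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conlon and Revello proposed that swampland conditions on moduli-stabilised AdS vacua are equivalent to negativity of mixed double-trace anomalous dimensions $\gamma(0,\ell)$. Their evidence came from one scalar exchange diagram at large spin. We compute the complete tree-level $\gamma(0,\ell)$ at every spin, including gravity and contact terms, and determine its sign. We prove that the swampland conditions are exactly equivalent to negativity of a combination of three neighbouring spins, with no critical modulus dimension. Negativity of $\gamma(0,\ell)$ itself holds at every spin in all one-modulus KKLT and racetrack vacua. It also holds for the two axions of fibred LVS, previously reported as a counterexample. It fails in LVS, where the modulus–axion anomalous dimension is positive precisely for $\ell=0$ and $\ell=1,3,\dots,21$.

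## 1 Introduction

The Swampland programme looks for the conditions that an effective theory must meet to be completed into quantum gravity [1]. For AdS vacua one can try to express these conditions in the dual CFT, where unitarity and causality already constrain the signs of some anomalous dimensions [2, 3]. The Large Volume Scenario (LVS) [4] is a good test case, since its light sector has a universal form at large volume [5].

Conlon and Revello [6] studied the operators $[\mathcal O_\varphi\mathcal O_\psi]_{0,\ell}$ built from a volume modulus and an axion or heavy field. They argued that a negative anomalous dimension reproduces the expected decrease of axion decay constants and tower masses at large volume. They also found that the sign changes at $\Delta_\varphi=8$, just below the LVS value $8.038$. Conlon, Ning and Revello [7] later reported a positive anomalous dimension for two axions in fibred LVS.

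Both papers keep only the large-spin tail of scalar exchange in one channel. Graviton exchange, scalar exchange in the other channels and quartic vertices all enter at the same order in $1/M_P$. Including gravity and treating low spins were left as open problems in [6]. To our knowledge, the sign of the complete anomalous dimension has not been determined in any of these vacua.

We determine it here, at tree level in the two-derivative effective theory. Our results are the following.

1. **An exact equivalence.** The swampland sign condition holds if and only if a combination $\Omega_\ell$ of the anomalous dimensions at spins $\ell-1,\ell,\ell+1$ is negative. This is true for each $\ell\ge3$, with no critical value of $\Delta_\varphi$.
2. **LVS.** At infinite volume, $\gamma^{\varphi a}(0,\ell)$ is positive for $\ell\in\{0,1,3,5,\dots,21\}$ and negative otherwise.
3. **KKLT and racetrack.** $\gamma^{\varphi a}(0,\ell)<0$ for all $\ell\geq0$ and all values of the parameters.
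4. **Other scenarios.** Negativity holds for all $\ell\ge1$ in perturbative stabilisation, and for all $\ell\geq 0$ for the axion pair of fibred LVS.

Several ingredients are known. Anomalous dimensions were computed as binding energies in [8–10], with [9] covering self-binding at spin zero in AdS$_4$. Finite-spin formulas for a single exchanged operator appear in [11–13], and the spin dependence of our graviton term is that of Alday and Zhiboedov [11]. Recursions in spin derived from the bulk equation of motion are due to Zhou [14], and were recently applied to binding energies in [15]. Resonant mixing near extremal couplings is analysed in [16, 17]. We derive the formulas we need in a form that is valid down to $\ell=0$ and allows rigorous bounds. The new results are the sign statements above.

Section 2 sets out the couplings, and section 3 derives the anomalous dimensions. Section 4 proves the equivalence and treats each scenario. Section 5 covers heavy states, and section 6 lists what remains open.

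## 2 Moduli-Stabilised Vacua and their Holographic Properties

### 2.1 Low energy dynamics

We set $R_{AdS}=1$ and $\kappa=1/(M_PR_{AdS})$, and take

$$
S=\frac1{\kappa^2}\int d^4x\sqrt{-g}\,\Big[\tfrac12\mathcal R-\tfrac12G_{ij}\,\partial\phi^i\!\cdot\!\partial\phi^j-V\Big].
\tag{2.1}
$$

The vacuum has $V=-3$ and masses $m_i^2=\Delta_i(\Delta_i-3)\ge0$, so that $\Delta_i\ge3$.

We use Riemann normal coordinates on field space, aligned with the mass eigenstates. There are then no derivative cubic vertices. For a pair of distinct fields $1,2$ the relevant couplings are $g_{ijk}=\partial_i\partial_j\partial_kV$, the quartic coupling $\lambda=\partial_1^2\partial_2^2V$, and the sectional curvature $\mathcal K$ of the $12$ plane. It is convenient to define

$$
\hat\lambda=\lambda+\tfrac23\mathcal K\,(m_1^2+m_2^2).
$$

Most of our examples have two fields, with

$$
\mathcal L=-\tfrac12(\partial\varphi)^2-\tfrac12f(\varphi)^2(\partial\psi)^2-V(\varphi,\psi),\qquad V(\varphi,-\psi)=V(\varphi,\psi).
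\tag{2.2}
$$

For $f=e^{-\nu\varphi}$ the field space is a hyperbolic plane with $\mathcal K=-\nu^2$. Its geodesics give the normal coordinates $(\xi,\eta)$:

$$
\varphi=\xi-\big(\tfrac12\nu+\tfrac13\nu^2\xi\big)\eta^2+\dots,\qquad
\psi=\big(1+\nu\xi+\tfrac23\nu^2\xi^2\big)\eta+\dots
$$

Substituting into $V$ yields $g_{\varphi\varphi\varphi}=V_{\varphi\varphi\varphi}$ and

$$
g\equiv g_{\varphi\psi\psi}=V_{\varphi\psi\psi}-\nu(m_\varphi^2-2m_\psi^2)=\partial_\varphi m_\psi^2+m_\varphi^2\,\partial_\varphi\ln f,
\tag{2.3}
$$

$$
\hat\lambda=V_{\varphi\varphi\psi\psi}+2\nu V_{\varphi\psi\psi}+2\nu g-\nu V_{\varphi\varphi\varphi}.
\tag{2.4}
$$

In the last form of (2.3), $m_\psi^2(\varphi)=V_{\psi\psi}/f^2$ is the physical mass squared. That equation involves only $f'(0)$, so it holds for any $f$.

### 2.2 Connection to the Swampland

Let $\varphi$ increase with the volume. All the potentials below then have $V_{\varphi\varphi\varphi}<0$. The conditions considered in [6] are that the decay constant $f$ of a massless axion, and the mass of a heavy state, decrease with $\varphi$. By (2.3), both take the form

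$$
g_{\varphi\varphi\varphi}\,g_{\varphi\psi\psi}>0,
\tag{2.5}
$$

which is invariant under $\varphi\to-\varphi$. We seek the exact CFT counterpart of (2.5).

## 3 Holographic CFTs and Binding Energies

### 3.1 A formula for $\gamma(0,\ell)$

Write $\tau=\Delta_1+\Delta_2$ and $\Delta_{12}=\Delta_1-\Delta_2$. We factor out a positive constant:

$$
\gamma(0,\ell)=\kappa^2I\,\gamma_\ell,\qquad
I=\pi^{3/2}N_1^2N_2^2\frac{\Gamma(\tau-\frac32)}{\Gamma(\tau)},\qquad
N_i^2=\frac{\Gamma(\Delta_i)}{2\pi^{3/2}\Gamma(\Delta_i-\frac12)}.
$$

Define the difference operator $(\mathsf LX)_\ell=A_\ell(X_{\ell+1}-X_\ell)+C_\ell(X_{\ell-1}-X_\ell)$ and a function $D_\ell$ by

$$
\begin{aligned}
A_\ell&=\frac{4(\ell+\frac32)(\ell+\tau-1)(\ell+\Delta_1)(\ell+\Delta_2)}{(2\ell+\tau-1)(2\ell+\tau)},\\
C_\ell&=\frac{4\ell(\ell+\tau-\frac52)(\ell+\Delta_1-1)(\ell+\Delta_2-1)}{(2\ell+\tau-2)(2\ell+\tau-1)},\\
D_\ell&=\frac{\Delta_{12}^2(\tau-2)(\tau-3)}{(2\ell+\tau)(2\ell+\tau-2)}.
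\end{aligned}
\tag{3.1}
$$

For each exchanged scalar $\chi$, let $T^\chi$ and $U^\chi$ be the $O(\ell^{-\Delta_\chi})$ solutions of

$$
(m_\chi^2-\mathsf L)\,T^\chi=\delta_{\ell0},\qquad (m_\chi^2-D-\mathsf L)\,U^\chi=\delta_{\ell0}.
\tag{3.2}
$$

Finally, set

$$
r_\ell=\frac{\ell!\,(\tau-\frac32)_\ell}{(\frac32)_\ell\,(\tau-1)_\ell},\qquad G_\ell=\Delta_1\Delta_2(\tau-1)\,r_\ell.
\tag{3.3}
$$

We will show that, for every $\ell\ge0$,

$$
\boxed{\;\gamma_\ell=-G_\ell-\sum_\chi g_{11\chi}g_{22\chi}T^\chi_\ell-(-1)^\ell\sum_\chi g_{12\chi}^2U^\chi_\ell-\mathcal KC_1\,\delta_{\ell1}+c_0\,\delta_{\ell0}\;}
\tag{3.4}
$$

where

$$
c_0=2\Delta_1\Delta_2+\hat\lambda+\mathcal KA_0+\sum_\chi\frac{g_{12\chi}^2}{\tau(\tau-3)-m_\chi^2}.
$$

We call the $T$ term *direct* and the $U$ term *crossed*. Only the direct term was kept in [6, 7].

We exclude exact resonances, meaning $g_{12\chi}\neq0$ with $\Delta_\chi=\tau$ or $|\Delta_{12}|-\Delta_\chi\in2\mathbb Z_{\ge0}$. If other primaries are degenerate with $[\mathcal O_1\mathcal O_2]_{0,\ell}$, then (3.4) is the diagonal entry of the mixing matrix. This entry is the OPE-weighted average measured by $\langle\mathcal O_1\mathcal O_2\mathcal O_2\mathcal O_1\rangle$.

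### 3.2 Reduction to a radial problem

The order-$\kappa^2$ shift $\delta\mathcal D$ of the dilatation operator commutes with the free conformal generators, diagram by diagram. Let $P$ be the generator that raises both energy and spin by one. In the two-particle space take

$$
e_k=|0\rangle\otimes P^k|0\rangle,\qquad \tilde e_k=P^k|0\rangle\otimes|0\rangle,
$$

with squared norms $k!(\Delta_2)_k$ and $k!(\Delta_1)_k$. Solving $P^\dagger|\ell\rangle=0$ gives the spin-$\ell$ primary

$$
|\ell\rangle=\sum_{k=0}^\ell\beta_k\,P^{\ell-k}e_k,\qquad \beta_k=\frac{(-\ell)_k(\ell+\tau-1)_k}{k!\,(\Delta_2)_k}.
$$

Let $E_k$ and $\tilde E_k$ be the matrix elements of $\delta\mathcal D$ for $e_k\to e_k$ and $e_k\to\tilde e_k$, between normalised states. Take the overlap of $\delta\mathcal D|\ell\rangle=\gamma(0,\ell)|\ell\rangle$ with $e_\ell$ or with $\tilde e_\ell$, and move the factors of $P$ to the left. Since $\sum_k\beta_k=(-1)^\ell(\Delta_1)_\ell/(\Delta_2)_\ell$, this gives

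$$
\gamma(0,\ell)=(-1)^\ell\frac{(\Delta_2)_\ell}{(\Delta_1)_\ell}\sum_k\beta_kE_k
=\sum_k\beta_k\sqrt{\frac{(\Delta_2)_k}{(\Delta_1)_k}}\;\tilde E_k .
\tag{3.5}
$$

We use the first form for direct diagrams and the second for crossed ones. In each case one vertex involves only ground states, so the exchanged field is spherically symmetric.

In global coordinates, with $g_{tt}=-(1+r^2)$, put $x=1/(1+r^2)$ and $s=1-x$. The mode functions of a canonically normalised field are proportional to $e^{-i(\Delta+k)t}x^{\Delta/2}(\sqrt s\sin\theta\,e^{i\phi})^k$. The angular average of their squared modulus is $N^2x^\Delta s^k(\Delta)_k/(\frac32)_k$.

Let $\langle\cdot\rangle$ be the average over $s\in[0,1]$ with normalised weight proportional to $s^{1/2}x^{\tau-5/2}$. Its orthogonal polynomials are the Jacobi polynomials

$$
p_\ell=(-1)^\ell\,{}_2F_1(-\ell,\ell+\tau-1;\tfrac32;s).
$$

A mass shift $\delta m_2^2=N_1^2x^{\Delta_1}y(x)$ gives $E_k=I\langle s^ky\rangle(\Delta_2)_k/(\frac32)_k$. A mixing potential $N_1N_2x^{\tau/2}e^{-i\Delta_{12}t}y(x)\,\phi_1\phi_2$ gives $\tilde E_k=I\langle s^ky\rangle\sqrt{(\Delta_1)_k(\Delta_2)_k}/(\frac32)_k$. By (3.5), their contributions to $\gamma(0,\ell)$ are respectively

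$$
I\,\frac{(\Delta_2)_\ell}{(\Delta_1)_\ell}\langle p_\ell\,y\rangle\qquad\text{and}\qquad I\,(-1)^\ell\langle p_\ell\,y\rangle .
\tag{3.6}
$$

For a power of $x$, the Chu–Vandermonde sum gives

$$
J_\ell(b)\equiv\langle p_\ell\,x^{b-\tau}\rangle=\frac{\Gamma(\tau)\,\Gamma(b-\frac32)\,(\tau-b)_\ell}{\Gamma(\tau-\frac32)\,\Gamma(b+\ell)},\qquad J_\ell(\tau)=\delta_{\ell0}.
\tag{3.7}
$$

### 3.3 Scalar exchange and contact terms

The wave operator acts on powers as

$$
\Box\,(e^{-i\omega t}x^p)=e^{-i\omega t}\big[2p(2p-3)x^p-(4p^2-\omega^2)x^{p+1}\big].
$$

With $\bar J_\ell=J_\ell\,(\Delta_2)_\ell/(\Delta_1)_\ell$, we have the matching identities

$$
\begin{aligned}
\mathsf L\bar J(b)&=2p(2p-3)\bar J(b)-4p^2\bar J(b+1), && p=b-\Delta_2,\\
(\mathsf L+D)J(b)&=2p(2p-3)J(b)-(4p^2-\Delta_{12}^2)J(b+1), && p=b-\tfrac12\tau .
\end{aligned}
\tag{3.8}
$$

To check them, divide by $\bar J_\ell(b)$ or $J_\ell(b)$ and use

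$$
\frac{J_{\ell+1}(b)}{J_\ell(b)}=\frac{\tau-b+\ell}{b+\ell},\qquad
\frac{J_\ell(b+1)}{J_\ell(b)}=\frac{(b-\frac32)(\tau-b-1)}{(b+\ell)(\tau-b+\ell-1)}.
\tag{3.9}
$$

Both sides become rational functions of $b$ that are bounded at infinity. Their residues at $b=-\ell$ and $b=\tau+\ell-1$ agree, and so do their values at $b=\Delta_2$.

Thus $\Box$ acts as $\mathsf L$ in the direct channel and as $\mathsf L+D$ in the crossed channel. This extends from powers to general profiles, because (3.8) for all large $b$ is an identity between the integration kernels in (3.6). The boundary terms vanish for profiles that are regular at $r=0$ and $O(1/r)$ at infinity.

Now solve $(m_\chi^2-\Box)\chi=\text{source}$, with source $x^{\Delta_1}$ in the direct channel and $x^{\tau/2}e^{-i\Delta_{12}t}$ in the crossed channel. Applying (3.6) gives (3.2) and the two sums in (3.4).

To find the large-spin behaviour, expand $y=\chi/\text{source}$ near $x=0$. It is the sum of an integer power series and a series coming from the normalisable falloff $\chi\sim x^{\Delta_\chi/2}$. By (3.7), the integer powers contribute only at finitely many spins each, and the second series gives $O(\ell^{-\Delta_\chi})$. If the series overlap, the resulting logarithm gives $\partial_bJ_\ell$ at a zero of $J_\ell$, with the same decay. After enough terms are subtracted, the remainder has Jacobi coefficients that decay faster than any prescribed power.

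For the crossed channel with $\Delta_\chi<\tau$ we also need the coefficient $\alpha$ of $x^{\Delta_\chi/2}$ in $\chi$. Put $a_\pm=(\Delta_\chi\pm\Delta_{12})/2$. The regular homogeneous solution is $x^{\Delta_\chi/2}\,{}_2F_1(a_+,a_-;\frac32;s)$. Green's identity with this solution, followed by Euler's integral and Gauss's sum, gives

$$
U^\chi_\ell\simeq\alpha\,J_\ell\Big(\frac{\tau+\Delta_\chi}2\Big),\qquad
\alpha=\frac{\Gamma(a_+)\Gamma(a_-)\,\Gamma(\frac{\tau+\Delta_\chi-3}2)\,\Gamma(\frac{\tau-\Delta_\chi}2)}{4\,\Gamma(\Delta_\chi-\frac12)\,\Gamma(\Delta_1)\Gamma(\Delta_2)}.
\tag{3.10}
$$

The remaining scalar diagrams are simpler.

- In the annihilation channel, $\langle0|\phi_1\phi_2|\ell\rangle$ vanishes for $\ell>0$. For $\ell=0$ it is an eigenfunction of $\Box$ with eigenvalue $\tau(\tau-3)$. This gives the sum in $c_0$.
- The quartic interaction is $\frac14\lambda\phi_1^2\phi_2^2-\frac16\mathcal K(\phi_1\partial\phi_2-\phi_2\partial\phi_1)^2$. On shell it is equivalent to $\delta m_2^2=\kappa^2(\hat\lambda-\mathcal K\Box)N_1^2x^{\Delta_1}$. It therefore contributes $(\hat\lambda+\mathcal KA_0)\delta_{\ell0}-\mathcal KC_1\delta_{\ell1}$.

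### 3.4 Graviton exchange

A quantum of field 1 in its ground state has energy density $\varepsilon=\Delta_1(2\Delta_1-3)N_1^2x^{\Delta_1}$ and radial pressure $p_r=3\Delta_1N_1^2x^{\Delta_1}$. Write the metric as

$$
ds^2=-Fe^{-2H}dt^2+\frac{dr^2}F+r^2d\Omega^2,\qquad F=1+r^2-2\Phi .
$$

With the boundary time fixed, the linearised Einstein equations give

$$
(r\Phi)'=\tfrac12\kappa^2r^2\varepsilon,\qquad H=\tfrac12\kappa^2\Delta_1N_1^2x^{\Delta_1}.
$$

Varying the Rayleigh quotient for mode $k$ of field 2 shows that its frequency shift equals the one produced by

$$
\delta m_2^2=-H\Big[\frac{k(2k+1)}{r^2}+\Delta_2(2\Delta_2-3)\Big]-2x\Phi\Big[\Delta_2^2+\frac{k^2}{r^2}\Big].
$$

This expression is integrated against $s^{k+1/2}x^{\Delta_2-5/2}ds$. Integrating by parts, we may replace $k$ by the operator $\hat k=-\frac32+(\Delta_2-\frac52)r^2-s\partial_s$. It satisfies

$$
\begin{aligned}
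\hat k\,(x\Phi/r^2)&=\Delta_2x\Phi-(\Delta_1-\tfrac32)H, &(2\hat k+1)(H/r^2)&=(2\tau-3)H,\\
\hat k\,(x\Phi)&=(\Delta_2-1-\Delta_2x)\Phi-(\Delta_1-\tfrac32)r^2H,\qquad &\hat kH&=\big[(\tau-\tfrac52)r^2-\tfrac32\big]H .
\end{aligned}
$$

Collecting terms, with $\tilde\Phi=\Phi+H/x$, we find

$$
\delta m_2^2=-2\Delta_2(\Delta_2-1)\tilde\Phi+4\Delta_2H,\qquad(-2-\Box)\tilde\Phi=2(\Delta_1-1)H .
$$

Graviton exchange is therefore the exchange of a scalar with $m^2=-2$, plus a spin-zero contact term. Its contribution to $\gamma_\ell$ is

$$
-2\Delta_1(\Delta_1-1)\Delta_2(\Delta_2-1)\,X_\ell+2\Delta_1\Delta_2\,\delta_{\ell0},\qquad(-2-\mathsf L)X=\delta_{\ell0}.
$$

At $\ell=0$ the integral in (3.6) is done by one integration by parts. It gives $X_0=1/\rho$, where

$$
\rho=\frac{2(\Delta_1-1)(\Delta_2-1)}{\tau-1}.
$$

Direct substitution shows that

$$
(-2-\mathsf L)\,r=\rho\,\delta_{\ell0}.
\tag{3.11}
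$$

Hence $X=r/\rho$, which completes the derivation of (3.4).

As a check, the graviton contribution at $\ell=0$ is $-\Delta_1\Delta_2(\tau-3)$. For $\Delta_1=\Delta_2$ this reproduces Eq. (4.13) of [9].

## 4 String Compactifications and Holography

### 4.1 General considerations

#### 4.1.1 A maximum principle

*The sequence $T^\chi_\ell$ is positive, and $T^\chi_\ell/r_\ell$ is strictly decreasing. The same holds for $U^\chi_\ell$ if $D_0<m_\chi^2+2$.*

To prove this, let $q_\ell$ be either ratio, with $D$ set to zero in the case of $T$. Define $\hat A_\ell=A_\ell r_{\ell+1}/r_\ell$ and $\hat C_\ell=C_\ell r_{\ell-1}/r_\ell$. Equations (3.2) and (3.11) give

$$
(m_\chi^2+2-D_\ell+\rho\,\delta_{\ell0})\,q_\ell+\hat A_\ell(q_\ell-q_{\ell+1})+\hat C_\ell(q_\ell-q_{\ell-1})=\delta_{\ell0}.
\tag{4.1}
$$

The first coefficient is positive. Also $q_\ell\to0$, because $r_\ell\sim1/\ell$.

At a negative minimum of $q$ the left side would be negative, so $q\geq0$. A zero of $q$ would force its neighbours to vanish and would contradict the equation at $\ell=0$, so $q>0$. If $q_\ell\ge q_{\ell-1}$ for some $\ell\geq1$, then (4.1) gives $q_{\ell+1}>q_\ell$. The sequence would then increase from that point on, contradicting $q_\ell\to0$. This proves the claim.

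Dropping terms of known sign in (3.2) and (4.1) now gives, for $X=T$ or $U$,

$$
q_0<\frac1{m_\chi^2+2-D_0+\rho},\qquad
\frac{q_\ell}{q_{\ell-1}}<\frac{\hat C_\ell}{\hat C_\ell+m_\chi^2+2-D_\ell},\qquad
X_0>\frac1{m_\chi^2-D_0+A_0}.
\tag{4.2}
$$

Since $r_\ell$ decreases, so does $T_\ell$. For $m_\chi^2>0$ this gives

$$
T_0<\frac1{m_\chi^2},\qquad \frac{T_\ell}{T_{\ell-1}}<\frac{C_\ell}{C_\ell+m_\chi^2}.
\tag{4.3}
$$

The direct term thus has the sign of $-g_{11\chi}g_{22\chi}$ for all spins and dimensions. The oscillation found in [6] comes from a factor $1/\Gamma(\Delta_a-\frac12\Delta_\varphi)$ in the large-spin formula. The three-point Witten diagram contains a factor $\Gamma(\Delta_a-\frac12\Delta_\varphi)$ [18] which cancels it, and which is missing from the OPE coefficient used there.

#### 4.1.2 The swampland condition in terms of CFT data

In the theory (2.2), only $\varphi$ is exchanged in the direct channel and only $\psi$ in the crossed channel. Let $\tilde\gamma_\ell=\gamma_\ell+G_\ell$. The subtracted graviton term depends only on the two dimensions and on $\kappa$, which is fixed by the central charge. Define

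$$
\Omega_\ell=A_\ell\,\tilde\gamma_{\ell+1}+(A_\ell+C_\ell+m_\psi^2-D_\ell)\,\tilde\gamma_\ell+C_\ell\,\tilde\gamma_{\ell-1}.
\tag{4.4}
$$

*For each $\ell\ge3$, the swampland condition (2.5) holds if and only if $\Omega_\ell<0$.*

For $\ell\geq3$ no contact term enters (4.4). The equation for $U^\psi$ in (3.2) says precisely that this combination annihilates $(-1)^\ell U^\psi_\ell$. The equation for $T^\varphi$ then gives

$$
\boxed{\;\Omega_\ell=-g_{\varphi\varphi\varphi}\,g_{\varphi\psi\psi}\,\big(2A_\ell+2C_\ell+m_\varphi^2+m_\psi^2-D_\ell\big)\,T^\varphi_\ell\;}
\tag{4.5}
$$

The bracket is positive, because $D_\ell\le\Delta_{12}^2$ and

$$
m_\varphi^2+m_\psi^2-\Delta_{12}^2=2\Delta_1\Delta_2-3\tau\ge0 .
$$

As $T^\varphi_\ell>0$, the equivalence follows. In particular, the anomalous dimensions at spins 2, 3 and 4 suffice to decide (2.5).

### 4.2 Implications

We now turn to the sign of $\gamma_\ell$ itself. For the volume axion $a$ we have $\nu=\sqrt{2/3}$ and $\mathcal K=-\frac23$. All decimals below are evaluations of the displayed closed expressions.

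#### 4.2.1 LVS

At infinite volume, LVS has $m_a=0$ and [5, 6]

$$
m_\varphi^2=\tfrac{81}2,\qquad V_{\varphi\varphi\varphi}=-2\sqrt{\tfrac{27}2}\;m_\varphi^2 .
$$

Equations (2.3) and (2.4) give $g^2=\frac{2187}2$, $g_{\varphi\varphi\varphi}=9g$ and $\hat\lambda=189$. The operator $[\mathcal O_\varphi\mathcal O_a]_{0,\ell}$ does not mix, since $\Delta_\varphi$ is irrational and $a\to-a$ is a symmetry. For $\ell\ge2$,

$$
\gamma_\ell=-G_\ell-9g^2T_\ell-(-1)^\ell g^2U_\ell .
$$

The maximum principle does not apply to $U$ here, because $D_0>2$. We bound $U$ by comparison instead.

**Bounds on the crossed term.** Let $h=\Delta_\varphi/2$, and allow any $4<h<4.2$. Put $J^{(j)}=J(h+3+j)$, which is positive for $j\le3$, and $\mathsf P=-D-\mathsf L$. By (3.8),

$$
\mathsf PJ^{(j)}=-2j(2j+3)J^{(j)}+4(h+j)(3-h+j)J^{(j+1)}.
$$

Take $c_1=\frac25h(3-h)<0$ and $c_2=\frac17c_1(h+1)(4-h)>0$, and define

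$$
v^-=J^{(0)}+c_1J^{(1)},\qquad v^+=v^-+2c_2J^{(2)}.
$$

Then

$$
\mathsf Pv^-=28c_2J^{(2)},\qquad \mathsf Pv^+=-c_2\big[28J^{(2)}-8(h+2)(5-h)J^{(3)}\big].
$$

For $\ell\ge1$, Eq. (3.9) gives $J^{(3)}<\frac12J^{(2)}$, while $(h+2)(5-h)<6$. So $\mathsf Pv^->0$ and $\mathsf Pv^+<0$.

Choose positive weights with $W_\ell A_\ell=W_{\ell+1}C_{\ell+1}$; they grow as $\ell^2$. Summation by parts gives

$$
W_\ell A_\ell\,(U_\ell v_{\ell+1}-U_{\ell+1}v_\ell)=\sum_{j>\ell}W_jU_j(\mathsf Pv)_j .
$$

There is no term at infinity, as $U$ and $v^\pm$ are $O(\ell^{-3})$. By (3.10), $U_\ell/v^\pm_\ell\to\alpha>0$.

Descending induction from large $\ell$ now shows that $U_\ell>\alpha v_\ell^-$ wherever $v^-_\ell>0$. It also shows that $U_\ell<\alpha v^+_\ell$ wherever $v^+_\ell>0$ and $U_j>0$ for all $j>\ell$. Explicitly,

$$
\frac{\mathcal N\,Y^-_\ell}{(\ell+h)_3}<U_\ell<\frac{\mathcal N\,Y^+_\ell}{(\ell+h)_3},\qquad
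\mathcal N=\frac{\sqrt\pi\,(h-1)(h-2)\,(2h)_3\,\Gamma(h+\frac32)^2}{6\sin(\pi h)\,\Gamma(2h+\frac32)},
\tag{4.6}
$$

where $Y^-_\ell$ increases with $\ell$, $Y^+_\ell<1$, and

$$
\begin{aligned}
Y^-_\ell&=1-\frac{2h(h-1)(h-3)(h+\frac32)}{5(\ell+h+3)(\ell+h-1)},\\
Y^+_\ell&=Y^-_\ell+(1-Y^-_\ell)\,\frac{2(h+1)(h-4)(h+\frac52)(h-2)}{7(\ell+h+4)(\ell+h-2)}.
\end{aligned}
$$

**The sign at each spin.** For LVS,

$$
h=4.019174,\qquad\mathcal N=489.92,\qquad G_\ell=242.075\,r_\ell .
$$

Since $Y^-_1=0.1529>0$, the bounds hold and $U_\ell>0$ for all $\ell\ge1$. With $C_{1,2,3}=6.924,\ 16.65,\ 28.81$, Eq. (4.3) gives

$$
9g^2T_\ell<243,\ \ 35.5,\ \ 10.4,\ \ 4.4\qquad\text{for }\ell=0,1,2,3 .
$$

We also have $D_\ell<2$ for $\ell\ge11$. The last step of the argument in section 4.1.1 then shows that $U_\ell/G_\ell$ decreases for $\ell\ge10$. There are six cases.

- **Even $\ell\ge2$.** All three terms are negative, so $\gamma_\ell<0$.
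- **$\ell=1$.** Here $g^2U_1>386$ and $G_1<154$, and the curvature term is positive. So $\gamma_1>0$.
- **Odd $3\le\ell\le9$.** We have $g^2U_\ell>g^2\mathcal NY^-_3/(9+h)_3>106$. On the other hand, $G_\ell+9g^2T_\ell<96.3+4.4$. So $\gamma_\ell>0$.
- **Odd $11\le\ell\le21$.** We have $g^2U_{21}>29.2$ and $G_{21}=25.48$, so $g^2U_\ell/G_\ell>1.14$ throughout this range. Also $9g^2T_\ell/G_\ell<4.4/96.2<0.05$. So $\gamma_\ell>0$.
- **Odd $\ell\ge23$.** We have $g^2U_{23}<23.535$ and $G_{23}=23.614$. By monotonicity $g^2U_\ell<G_\ell$, so $\gamma_\ell<0$.
- **$\ell=0$.** The recursion gives $-(D_0-A_0)U_0=1+A_0U_1$, with $A_0=13.108$ and $D_0=18.486$. Hence $-g^2U_0>1140$. As $G_0<243$ and $c_0>0$, we get $\gamma_0>1140-243-243>0$.

We conclude that

$$
\boxed{\;\gamma^{\varphi a}(0,\ell)>0\ \text{ for }\ \ell\in\{0,1,3,5,\dots,21\},\qquad \gamma^{\varphi a}(0,\ell)<0\ \text{ otherwise.}\;}
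\tag{4.7}
$$

LVS satisfies (2.5) and has $\Omega_\ell<0$, but it violates negativity of $\gamma(0,\ell)$. Subtracting gravity does not restore negativity. The crossed term falls as $\ell^{-3}$ and the direct term as $\ell^{-8.04}$, so $\tilde\gamma_\ell>0$ at all large odd spins.

The value $\Delta_\varphi=8$ singled out in [6] is special for a different reason from the one given there. At this value $\mathcal O_\varphi$ is degenerate with $[\mathcal O_a\mathcal O_a]_{1,0}$, and $\mathcal N$ changes sign through a pole. The nearby pole is what allows axion exchange to overcome gravity. Its effect alternates with spin and is proportional to $g^2$, so it carries no information about (2.5).

The endpoint $21$ belongs to the strict infinite-volume limit. The endpoint is sensitive to $1/\ln\mathcal V$ corrections, and $\mathcal N$ grows as they move $\Delta_\varphi$ towards 8.

#### 4.2.2 Perturbative Stabilisation

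Consider a potential with two terms, scaling as $\mathcal V^{-10/3}$ and $\mathcal V^{-3}$ [19]. It has $m_\varphi^2=45$ and $V_{\varphi\varphi\varphi}<0$. This gives $g^2=1350$, $h=4.18693$ and $\mathcal N=55.8$. The direct term is again negative.

Now $Y^-_\ell>0$ for $\ell\ge2$, so $\gamma_\ell<0$ at even $\ell\ge2$. Since also $Y^+_1>0$, the upper bound in (4.6) holds for all $\ell\ge1$. It gives

$$
g^2U_1<31,\qquad g^2U_3<66,\qquad g^2\mathcal N/(5+h)_3<73 .
$$

These are to be compared with $G_1>165$, $G_3>104$ and $G_5>78$. The curvature term at $\ell=1$ is less than 5, and $(\ell+h)_3\,r_\ell$ increases for $\ell\ge5$. Therefore $\gamma^{\varphi a}(0,\ell)<0$ *for every* $\ell\ge1$.

#### 4.2.3 KKLT and Racetrack

Take $K=-3\ln(\mathsf T+\bar{\mathsf T})$ and a superpotential that is a sum of two exponentials [20, 21]. Rescale $\mathsf T$ so that the supersymmetric vacuum lies at $\mathsf T=1$, and write $\mathsf T=\sigma+i\nu a$ with $\sigma=e^{\nu\varphi}$. Let $\alpha_1,\alpha_2\ge0$ be the rescaled exponents; KKLT is the case $\alpha_2=0$. Define

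$$
S=\alpha_1+\alpha_2,\qquad\Pi=\alpha_1\alpha_2,\qquad\Delta=3+2S+\tfrac43\Pi .
$$

**Couplings.** The function $w=W/W(1)$ satisfies $w''+Sw'+\Pi w=0$ and $w'(1)=\frac32$. The potential is

$$
V=\frac4{3\sigma}|w'|^2-\frac4{\sigma^2}\,\mathrm{Re}(w'\bar w).
$$

Its $a^2$ term involves $w''^2-w'w'''$ and $w'w''-ww'''$. Both are Wronskians, and so are proportional to $e^{-S\sigma}$. Evaluating them at $\sigma=1$ gives

$$
V_{aa}(\sigma)=\Delta\,e^{-S(\sigma-1)}\Big(\frac{4\Pi}{3\sigma}+\frac{2S}{\sigma^2}\Big),
\tag{4.8}
$$

so that $\Delta_a=\Delta$.

In a Kähler normal coordinate $z=(\xi+i\eta)/\sqrt2$ we may write $W\propto1+\frac12Mz^2+\frac16Zz^3+\dots$, with $Z$ real and $M=\frac43\big(w''(1)-\frac32\big)=1-\Delta$. Then

$$
V=-3+(M^2-2)|z|^2-M\,\mathrm{Re}\,z^2+MZ\,|z|^2\,\mathrm{Re}\,z+\dots
$$

It follows that $\Delta_\varphi=\Delta+1$ and

$$
g_{\varphi\varphi\varphi}=3g .
$$

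Supersymmetry therefore enforces (2.5) whenever $g\ne0$. Inserting (4.8) into (2.3) and (2.4) gives

$$
g=-\nu(\Delta-1)(\Delta S+2),\qquad
\hat\lambda=\tfrac23\big[\Delta(\Delta+1)S^2+4\Delta S-\Delta^2+5\Delta-2\big].
$$

Using $2S\le\Delta-3$, we have $\Delta S+2\le\frac12(\Delta-1)^2$. Also $-\Delta^2+5\Delta-2\le4$. Hence

$$
g^2\le\frac{(\Delta-1)^6}6,\qquad\hat\lambda<\frac{(\Delta+1)\,g^2}{\Delta(\Delta-1)^2}.
\tag{4.9}
$$

**Spins $\ell\ge1$.** Here $D_\ell<1$, so the maximum principle applies to $U$. We have

$$
\rho=\Delta-1,\qquad\hat C_1=\frac{6\Delta^2}{2\Delta+1}<3\Delta,\qquad G_\ell=2\Delta^2(\Delta+1)\,r_\ell .
$$

Equations (4.2) and (4.9) give

$$
\frac{g^2U_\ell}{r_\ell}\le\frac{g^2U_1}{r_1}<\frac{(\Delta-1)^6}{2(\Delta-2)(\Delta^2+1)}<\frac{\Delta^2(\Delta+1)}2 .
$$

The last step uses $(\Delta-1)^2\le(\Delta+1)(\Delta-2)$. The crossed term is thus smaller than $G_\ell/4$ in magnitude. The curvature term is $\frac23C_1<2\Delta r_1\leq G_1/12$, and the direct term is negative. So $\gamma_\ell<0$.

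**Spin zero.** Equation (3.4) reads

$$
\gamma_0=-2\Delta(\Delta^2-1)-3g^2T_0-g^2U_0+\frac{g^2}{(3\Delta-2)(\Delta+1)}+\hat\lambda-\tfrac23A_0 .
$$

Since $A_0<3\Delta+2$, Eq. (4.2) gives $T_0>1/(\Delta^2+2\Delta)$ and $U_0>1/(\Delta^2+2)$. The $U_0$ term therefore outweighs the annihilation term, and only $\hat\lambda$ remains to be controlled.

For $\Delta\ge5$ we have $(\Delta+1)(\Delta+2)<3(\Delta-1)^2$, so (4.9) gives $\hat\lambda<3g^2T_0$. For $3\le\Delta\le5$, it gives

$$
\hat\lambda<\frac{(\Delta+1)(\Delta-1)^4}{6\Delta}<2\Delta(\Delta^2-1).
$$

In both cases $\gamma_0<0$. We have shown that

$$
\boxed{\;\gamma^{\varphi a}(0,\ell)<0\quad\text{for all }\ell\ge0\text{ in every vacuum of this family.}\;}
$$

No lower bound on the exponents is needed, in contrast with the thresholds found in [6].

In these supersymmetric vacua $[\mathcal O_\varphi\mathcal O_a]_{0,\ell}$ can mix with modulino bilinears. The statement concerns the diagonal entry, which is the quantity studied in [6]. It implies that the lowest eigenvalue is negative.

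#### 4.2.4 Fibred LVS

The model of [7] has $\mathcal V\propto\sqrt{\sigma_1}\,\sigma_2$, and the LVS potential depends only on $\mathcal V$. The field space is a product of two hyperbolic planes, with $\nu_1=\sqrt2$ and $\nu_2=1$. In terms of the canonical saxions, the unit vector along the volume is $(\sqrt{1/3},\sqrt{2/3})$. Both axions therefore have $\nu=\sqrt{2/3}$ with respect to $\varphi$.

The positive sign reported in [7] for $[\mathcal O_{a_1}\mathcal O_{a_2}]_{0,\ell}$ was attributed to exchange of the fibre modulus. By (2.3), the on-shell coupling of a massless axion to a modulus is proportional to the mass squared of that modulus. It vanishes for the fibre modulus, which is massless at this order.

The remaining data for the pair $(a_1,a_2)$ are

$$
g_{11\varphi}=g_{22\varphi}=-\nu m_\varphi^2,\qquad g_{12\chi}=0,\qquad\mathcal K=0,\qquad\lambda=\nu^2m_\varphi^2=27 .
$$

At $\ell=0$ the quartic coupling cancels the graviton contribution $-27$. Hence

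$$
\gamma_0=-\tfrac{2187}2\,T_0,\qquad\gamma_\ell=-G_\ell-\tfrac{2187}2\,T_\ell\quad(\ell\ge1).
$$

This is negative at every spin, so the pair is not a counterexample.

## 5 Heavy States and the Swampland Distance Conjecture

Following [6], we model a member of a tower by a scalar $\psi$ in (2.2), with $m_\psi\propto e^{-c\varphi}$ and $f=e^{-\nu_\psi\varphi}$. Equation (2.3) gives

$$
g=-(2c\,m_\psi^2+\nu_\psi m_\varphi^2).
$$

Since $V_{\varphi\varphi\varphi}<0$, Eq. (4.5) implies that for each $\ell\ge3$

$$
\Omega_\ell<0\quad\Longleftrightarrow\quad c>-\frac{\nu_\psi\,m_\varphi^2}{2m_\psi^2}.
\tag{5.1}
$$

For string and Kaluza–Klein states in LVS, $m_\varphi/m_\psi\to0$ at large volume. For fixed $c\ne0$, the condition then becomes $c>0$: the tower becomes lighter as the volume grows.

The link with the Distance Conjecture proposed in [6] therefore holds at finite spin and in the presence of gravity. Equation (5.1) also gives its exact correction at finite mass.

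## 6 Outlook

The swampland signs considered in [6] have an exact CFT form, $\Omega_\ell<0$. Negativity of the individual mixed anomalous dimensions is a different property. It holds at every spin in KKLT and racetrack vacua and fails at twelve spins in LVS, although all of these satisfy (2.5). Any CFT argument establishing $\gamma(0,\ell)<0$ for all $\ell\ge2$ would exclude the infinite-volume LVS effective theory.

Several questions remain open.

- We have proved that (2.5) is equivalent to $\Omega_\ell<0$. We have not shown that consistency of the CFT requires either condition.
- Our results concern leading twist, at tree level, in the two-derivative theory. We have not determined the signs of $\gamma(n,\ell)$ for $n>0$.
- In supersymmetric vacua, finding all eigenvalues of the mixing matrix requires the fermionic correlators.
- With several massive moduli, (3.4) still applies, but more than three spins would be needed to isolate a single product of couplings. Type IIA vacua, with their integer dimensions, also require the treatment of degenerate mixing in [16, 17].

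## References

[1] C. Vafa, *The string landscape and the swampland*, hep-th/0509212; H. Ooguri and C. Vafa, *On the geometry of the string landscape and the swampland*, hep-th/0605264.

[2] Z. Komargodski and A. Zhiboedov, *Convexity and liberation at large spin*, arXiv:1212.4103; A. L. Fitzpatrick, J. Kaplan, D. Poland and D. Simmons-Duffin, *The analytic bootstrap and AdS superhorizon locality*, arXiv:1212.3616.

[3] S. Kundu, *A generalized Nachtmann theorem in CFT*, arXiv:2002.12390.

[4] V. Balasubramanian, P. Berglund, J. P. Conlon and F. Quevedo, *Systematics of moduli stabilisation in Calabi-Yau flux compactifications*, hep-th/0502058.

[5] J. P. Conlon and F. Quevedo, *Putting the boot into the swampland*, arXiv:1811.06276.

[6] J. P. Conlon and F. Revello, *Moduli stabilisation and the holographic swampland*, arXiv:2006.01021.

[7] J. P. Conlon, S. Ning and F. Revello, *Exploring the holographic swampland*, arXiv:2110.06245.

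[8] A. L. Fitzpatrick and D. Shih, *Anomalous dimensions of non-chiral operators from AdS/CFT*, arXiv:1104.5013.

[9] S. Andriolo, M. Michel and E. Palti, *Self-binding energies in AdS*, arXiv:2211.04477.

[10] P. Kravchuk and J. A. Mann, *AdS N-body problem at large spin*, arXiv:2412.12328.

[11] L. F. Alday and A. Zhiboedov, *An algebraic approach to the analytic bootstrap*, arXiv:1510.08091.

[12] S. Caron-Huot, *Analyticity in spin in conformal theories*, arXiv:1703.00278.

[13] C. Cardona and K. Sen, *Anomalous dimensions at finite conformal spin from OPE inversion*, arXiv:1806.10919; C. Sleight and M. Taronna, *Anomalous dimensions from crossing kernels*, arXiv:1807.05941.

[14] X. Zhou, *Recursion relations in Witten diagrams and conformal partial waves*, arXiv:1812.01006.

[15] R. Loganayagam and A. Wadhwa, *A bulk Hamiltonian approach to the analytic conformal bootstrap*, arXiv:2612.17554.

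[16] R. Mouland, *Extremal couplings and scale separation in AdS*, arXiv:2612.24438.

[17] F. Revello, *Revisiting holographic constraints on extremal cubic couplings*, arXiv:2612.29173.

[18] D. Z. Freedman, S. D. Mathur, A. Matusis and L. Rastelli, *Correlation functions in the CFT$_d$/AdS$_{d+1}$ correspondence*, hep-th/9804058.

[19] G. von Gersdorff and A. Hebecker, *Kähler corrections for the volume modulus of flux compactifications*, hep-th/0507131; M. Berg, M. Haack and B. Körs, *On volume stabilization by quantum corrections*, hep-th/0508171.

[20] S. Kachru, R. Kallosh, A. Linde and S. P. Trivedi, *De Sitter vacua in string theory*, hep-th/0301240.

[21] C. Escoda, M. Gómez-Reino and F. Quevedo, *Saltatory de Sitter string vacua*, hep-th/0307160.
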